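\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{theorem}[thm]{Theorem}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{examples}[thm]{Examples}

\newcommand{\mR}{\mathbb{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\La}{\Lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{A Kazdan-Warner inequality for the mean curvature of a conformal immersion $S^n\to\mR^{n+1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the obstruction of Ammann, Humbert and Ould Ahmedou for the critical Dirac equation on $S^n$ survives as an inequality when the conformal vector field is replaced by the gradient of any Morse function $h$ with two critical points. The inequality fails for every other Morse function. As an application, no sufficiently steep increasing function of such an $h$ is the mean curvature of a conformal immersion $S^n\to\mR^{n+1}$. In particular, the Kazdan-Warner condition is not sufficient in any dimension. On $S^2$ it is sufficient for rotationally symmetric functions without zeros, if branch points of even order are allowed.
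\end{abstract}

\maketitle

Let $H$ be a smooth function on the round sphere $S^n$, $n\geq 2$. One would like to know whether $H$ is the mean curvature of a conformal immersion $S^n\to\mR^{n+1}$. For $n=2$ this is the extrinsic counterpart of Nirenberg's problem, see \cite{anderson} and \cite[Question~1]{isobe.xu}. Up to a constant factor in $H$, such an immersion yields a non-trivial solution of
\begin{equation}\label{eq.sol}
 D\psi=H|\psi|^{p-2}\psi,\qquad p=\frac{2n}{n-1},
\end{equation}
where $D$ is the Dirac operator. By a solution we mean a spinor field of class $C^1$; it is then $C^2$ by Schauder theory.

Ammann, Humbert and Ould Ahmedou proved a Pohozaev identity for non-linear Dirac equations. For \eqref{eq.sol} it gives the following analogue of the obstructions of Kazdan and Warner \cite{kazdan.warner} and of Bourguignon and Ezin \cite{bourguignon.ezin}.

\begin{theorem}[\cite{aho}]\label{thm.aho}
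If $\psi$ solves \eqref{eq.sol} and $W$ is a conformal vector field, then
$$\int_{S^n}(\pa_WH)\,|\psi|^p=0.$$
\end{theorem}

We say that $H$ satisfies the \emph{Kazdan-Warner condition} if there is a smooth function $\varrho>0$ such that $\int(\pa_WH)\varrho=0$ for all conformal $W$. For such functions Theorem~\ref{thm.aho} does not exclude a solution. If $h$ satisfies the condition and $\Phi'>0$, then so does $\Phi\circ h$, with $\varrho/\Phi'(h)$ in place of $\varrho$.

Solutions of \eqref{eq.sol} have been found for certain $H$ close to a constant \cite{isobe,isobe.xu} and under hypotheses on the set of maxima of $H$ \cite{xu.emb,xu.gap}. Compactness near the lowest energy level is proved in \cite{li.tang}. On the side of non-existence, Gover and {\O}rsted \cite{gover.orsted} have placed identities of Kazdan-Warner type in a general framework, and Xu \cite{xu.gap} has shown that there is no non-trivial solution for $H$ in a $C^2$-neighborhood of $c+ax_{n+1}$, $c>a>0$. As far as we know, all functions excluded so far are monotone along a conformal vector field.

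For the scalar curvature, the Kazdan-Warner condition is known not to be sufficient, by the work of Chen and Li \cite{chen.li} and of Han and Li \cite{han.li}; see also \cite{malchiodi.mayer}. These results concern positive solutions of a scalar equation. For \eqref{eq.sol} there is no positivity, and already for $n=2$ and $H=1$ there are solutions of arbitrarily large energy. A new obstruction therefore needs estimates that do not depend on the energy.

In this article we obtain such an obstruction from vector fields that are not conformal, and we determine exactly for which Morse functions it holds. The main result is the following.

\begin{theorem}\label{thm.main}
Let $h$ be a Morse function on $S^n$, $n\geq2$, and let $X=\grad h$.

{\rm (a)} If $h$ has exactly two critical points, then there is a constant $\La=\La(h)>0$ with the following property. For every smooth non-decreasing $\Phi:\mR\to\mR$ and every non-trivial solution $\psi$ of \eqref{eq.sol} with $H=\Phi\circ h$, we have
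\begin{equation}\label{eq.main}
 \int_{S^n}(\pa_XH)\,|\psi|^p<\La\int_{S^n}|H|\,|X|^2\,|\psi|^p.
\end{equation}
In particular, if $\Phi'\geq\La|\Phi|$, then \eqref{eq.sol} has only the trivial solution.

{\rm (b)} If $h$ has more than two critical points, then for every $\La>0$ there is a smooth $\Phi>0$ with $\Phi'\geq\La\Phi$ such that \eqref{eq.sol} with $H=\Phi\circ h$ has a solution without zeros. Thus \eqref{eq.main} fails for every $\La$.
\end{theorem}

We write $\la\,,\ra$ for the real scalar product on spinors and $p'=2n/(n+1)$ for the exponent dual to $p$, so that $1/p'-1/p=1/n$. Recall that $D$ is invertible on $S^n$.

\medskip
{\bf Proof of (a):} Let $x_-$ and $x_+$ be the minimum and the maximum point of $h$, and put $M_t=\{h=t\}$. The function $|X|$ is comparable to the distance from $\{x_-,x_+\}$. Let $W$ be the image of $\grad x_{n+1}$ under a conformal diffeomorphism that takes the south pole to $x_-$ and the north pole to $x_+$. Its linearization at $x_\pm$ is $\mp\mathrm{Id}$. We can therefore fix numbers $\min h<a'<a<b<b'<\max h$ such that, with
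$$K=\{a\leq h\leq b\},\qquad L=\{a'\leq h\leq b'\},$$
we have $\pa_Wh\geq c|X|^2$ outside $K$. Here and below, $c$ and $C$ are positive constants that depend only on $h$ and on choices made in terms of $h$. They never depend on $\Phi$, $\psi$ or $\La$.

\smallskip
\emph{Step 1: An identity for arbitrary vector fields.} Let $Y$ be a vector field, and let $S$ be the trace-free symmetric part of $\na Y$. Then every solution of \eqref{eq.sol}, for any $H$, satisfies
\begin{equation}\label{eq.id}
 \frac2p\int(\pa_YH)\,|\psi|^p=-\int\sum_{i,j}S_{ij}\,\la e_i\cdot\na_{e_j}\psi,\psi\ra,
\end{equation}
where $(e_i)$ is a local orthonormal frame. This is the conservation law for the energy-momentum tensor, compare \cite{bourguignon.gauduchon,gover.orsted}. We include the short proof.

The difference $D\na_Y\psi-\na_YD\psi$ equals $\sum_ie_i\cdot\na_{\na_{e_i}Y}\psi$ plus a multiple of $\mathrm{Ric}(Y)\cdot\psi$, and the latter is orthogonal to $\psi$. Integration by parts gives
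\begin{align*}
 \int\sum_i\la e_i\cdot\na_{\na_{e_i}Y}\psi,\psi\ra
 &=2\int\la D\psi,\na_Y\psi\ra+\int\divv Y\,\la D\psi,\psi\ra\\
 &=-\frac2p\int(\pa_YH)|\psi|^p+\frac1n\int\divv Y\,\la D\psi,\psi\ra.
\end{align*}
The last term is the contribution of the trace of $\na Y$ to the left hand side. Let $\omega_{ij}$ be the skew part of $\na Y$. The $2$-form $\Omega=dY^\flat$ acts as $\sum\omega_{ij}e_i\cdot e_j$, which is skew-adjoint. Since $D\psi$ is a real multiple of $\psi$, we get
$$0=\la\Omega\cdot D\psi,\psi\ra=\sum_k\la(\Omega\wedge e_k)\cdot\na_{e_k}\psi,\psi\ra-2\sum_{i,k}\omega_{ik}\la e_i\cdot\na_{e_k}\psi,\psi\ra.$$
As $3$-forms are self-adjoint and $d\Omega=0$, the first sum is a divergence. So the skew part does not contribute, and \eqref{eq.id} follows.

\smallskip
\emph{Step 2: An estimate along the level sets.} Let $P$ be a fixed first order differential operator on spinors whose coefficients are supported in the interior of $L$. We claim that every $C^1$ spinor $\varphi$ satisfies
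\begin{equation}\label{eq.slice}
 \Big|\int\la P\varphi,\varphi\ra\Big|\leq C\int_{a'}^{b'}\|\varphi\|_{L^p(M_t)}\|D\varphi\|_{L^{p'}(M_t)}\,dt+C\|\varphi\|_{L^2(L)}^2.
\end{equation}
We may assume that $\varphi$ is smooth. We use the energy method with a pseudodifferential symmetrizer; the facts needed on pseudodifferential operators can be found in \cite{taylor}.

The flow of $X/|X|^2$ identifies $L$ with $[a',b']\times M$, where $M=M_{a'}$. Parallel transport along the flow lines identifies the spinor bundle with the pull-back of a hermitian bundle over $M$. Let $(\,,)$ be the real $L^2$-product on $M$ for a fixed volume form, and let $\nu=X/|X|$. Then
$$u:=-|X|^{-1}\nu\cdot D\varphi=(\pa_t+T_t)\varphi,$$
where $T_t$ is a first order operator on $M$. Its principal symbol $\sigma_t(\xi)=-i|X|^{-1}\nu\cdot\xi\cdot{}$ is hermitian and has square $|X|^{-2}|\xi|^2$.

Choose a smooth family $B_t$ of self-adjoint classical pseudodifferential operators of order $0$ on $M$ with principal symbol $|X|\,|\xi|^{-1}\sigma_t(\xi)$. The operators $B_t$ and $\pa_tB_t$ are uniformly bounded on $L^2(M)$ and on $L^p(M)$. The principal symbol of $B_tT_t$ is the positive scalar $|\xi|/|X|$, so G{\aa}rding's inequality gives
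$$(B_tT_t\varphi,\varphi)\geq c\|\varphi\|^2_{H^{1/2}(M)}-C\|\varphi\|_{L^2(M)}^2.$$
Let $\zeta(t)\geq0$ be a cut-off function in $(a',b')$ that equals $1$ on the support of the coefficients of $P$. Integrating the derivative of $\zeta\,(B_t\varphi,\varphi)$, we find
$$2\int\zeta\,(B_tT_t\varphi,\varphi)\,dt=\int(\pa_t(\zeta B_t)\varphi,\varphi)\,dt+2\int\zeta\,(B_t\varphi,u)\,dt.$$
Hence $\int\zeta\|\varphi\|^2_{H^{1/2}(M)}dt$ is bounded by the right hand side of \eqref{eq.slice}. Finally, substituting $\pa_t\varphi=u-T_t\varphi$ shows that $P\varphi$ is the sum of a bounded endomorphism applied to $u$ and of a first order operator along $M$ applied to $\varphi$. The quadratic form of such an operator is bounded on $H^{1/2}(M)$. This proves \eqref{eq.slice}.

\smallskip
\emph{Step 3: Test spinors.} Fix an open ball $U$ whose closure contains neither $x_-$ nor $x_+$. We claim that for every spinor $w$ supported in $L$ with $\|w\|_{L^2}\leq1$, there are $v\in W^{1,2}$ and a smooth $w'$ supported in $U$ such that
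\begin{equation}\label{eq.test}
 Dv=w+w',\qquad \|w'\|_{L^\infty}+\big\||X|^{-2}v\big\|_{L^p}+\sup_t\big\||X|^{-2}v\big\|_{L^2(M_t)}\leq C.
\end{equation}

For $w\in L^2$ supported in $L\cup\overline U$, the spinor $D^{-1}w$ is harmonic near $x_\pm$. Let $Jw$ be the pair of its $1$-jets at these points. Suppose that a linear form $\ell$ on the space of jets vanishes on $J(C_c^\infty(U))$. We regard $\ell$ as a distribution supported in $\{x_-,x_+\}$, so that $\ell(Jw)=\int\la D^{-1}\ell,w\ra$. On the connected set $S^n\setminus\{x_-,x_+\}$ the spinor $D^{-1}\ell$ is harmonic, hence real analytic, and it vanishes on $U$. So it vanishes on the whole set, and $\ell\circ J=0$.

It follows that $C_c^\infty(U)$ has a finite-dimensional subspace which $J$ maps isomorphically onto the whole range of $J$. Take $w'$ in this subspace with $Jw'=-Jw$, and put $v=D^{-1}(w+w')$. Then $\|w'\|_{L^\infty}+\|v\|_{W^{1,2}}\leq C$. Near $x_\pm$ the spinor $v$ is harmonic with vanishing $1$-jet, so $|v|\leq C|X|^2$ there. The volumes of the $M_t$ are bounded, and the Sobolev and trace inequalities on the rest of the sphere give \eqref{eq.test}.

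\smallskip
\emph{Step 4: Proof of the inequality.} Suppose that \eqref{eq.main} fails for some $\Phi$, some $\psi\not\equiv0$ and a large $\La$. The right hand side of \eqref{eq.main} is positive, since otherwise $D\psi=0$. Replacing $(\psi,\Phi)$ by $(s\psi,s^{2-p}\Phi)$ preserves \eqref{eq.sol} and multiplies both sides by $s^2$. So we may assume
\begin{equation}\label{eq.norm}
 \int\Phi'(h)|X|^2|\psi|^p=1,\qquad\int|H|\,|X|^2|\psi|^p\leq\La^{-1}.
\end{equation}
Theorem~\ref{thm.aho} says that $\int\Phi'(h)(\pa_Wh)|\psi|^p=0$. Since $\pa_Wh\geq c|X|^2$ outside $K$, we obtain
\begin{equation}\label{eq.K}
 \int_K\Phi'(h)|\psi|^p\geq c.
\end{equation}
We will contradict this.

Put $A=\|\psi\|_{L^2(L)}$. Let $\eta\geq0$ be a smooth function supported in the interior of $L$ and equal to $1$ on $K$. We apply \eqref{eq.id} to $Y=\eta X$ and estimate the right hand side by \eqref{eq.slice}. Since $H$ is constant on $M_t$, we have
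$$\|\psi\|_{L^p(M_t)}\|D\psi\|_{L^{p'}(M_t)}=\int_{M_t}|H||\psi|^p.$$
Hence \eqref{eq.K} and \eqref{eq.norm} give $c\leq C\La^{-1}+CA^2$. For large $\La$ we conclude that
\begin{equation}\label{eq.A}
 A\geq c.
\end{equation}

Next we show that $\psi$ is also large on any fixed ball $U$ as in Step 3. Let $\chi=\chi_0(H/\La)$, where $\chi_0:\mR\to[0,1]$ is a fixed smooth function supported in $[-2,2]$ and equal to $1$ on $[-1,1]$. For $w,w',v$ as in \eqref{eq.test},
$$\int\la\chi\psi,w\ra=\int\chi H|\psi|^{p-2}\la\psi,v\ra+\int\la\na\chi\cdot\psi,v\ra-\int\la\chi\psi,w'\ra.$$
By H\"older's inequality, \eqref{eq.norm} and \eqref{eq.test}, the first term on the right is at most
$$(2\La)^{1/p}\Big(\int|H||X|^2|\psi|^p\Big)^{1/p'}\big\||X|^{-2/p'}v\big\|_{L^p}\leq C\La^{1/p-1/p'}=C\La^{-1/n}.$$
For the second term we use that $|\na\chi|\leq C\La^{-1}\Phi'(h)|X|$ and that $\na\chi$ is supported in $\{|H|\leq2\La\}$. By H\"older's inequality, \eqref{eq.norm} and the coarea formula, this term is at most
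$$\frac C\La\Big(\int_{\{|\Phi(t)|\leq2\La\}}\Phi'(t)\int_{M_t}|X|^{(1-2/p)p'-1}|v|^{p'}\,dt\Big)^{1/p'}\leq\frac C\La\,\La^{1/p'}=C\La^{-1/p}.$$
Here the inner integral is bounded by \eqref{eq.test}, because $p'<2$, and the integral of $\Phi'$ over $\{|\Phi|\leq2\La\}$ is at most $4\La$, because $\Phi$ is monotone. The third term is at most $C\|\psi\|_{L^p(U)}$. Taking the supremum over $w$, we have bounded $\|\chi\psi\|_{L^2(L)}$.

On the support of $1-\chi$ we have $|H|\geq\La$, so $\int_L|(1-\chi)\psi|^p\leq C\La^{-2}$ by \eqref{eq.norm}. Altogether,
$$A\leq C\big(\La^{-1/n}+\La^{-1/p}\big)+C\|\psi\|_{L^p(U)}.$$
In view of \eqref{eq.A}, this gives $\|\psi\|_{L^p(U)}\geq cA$ for large $\La$. Then \eqref{eq.norm} implies $\min_{\overline U}|H|\leq C\La^{-1}A^{-p}$. We use this for one ball in $\{h<a'\}$ and one ball in $\{h>b'\}$. As $\Phi$ is monotone, we obtain
\begin{equation}\label{eq.small}
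 \sup_L|H|\leq C\La^{-1}A^{-p}\leq C\La^{-1}.
\end{equation}

The equation is now almost linear on $L$. Indeed $(p-2)n=p$, so \eqref{eq.norm} and \eqref{eq.small} give $\|H|\psi|^{p-2}\|_{L^n(L)}\leq C\La^{-1}$. Let $q=2n^2/(n^2+1)$, so that $1<q<2$ and $q(n-1)/(n-q)=p$. The elliptic estimate gives
$$\|\eta\psi\|_{W^{1,q}}\leq C\|D(\eta\psi)\|_{L^q}\leq C\La^{-1}\|\eta\psi\|_{L^{nq/(n-q)}}+CA.$$
For large $\La$ the first term on the right is absorbed by Sobolev's inequality. The trace inequality then yields $\|\psi\|_{L^p(M_t)}\leq CA$ for $a\leq t\leq b$. By the coarea formula and \eqref{eq.small},
$$\int_K\Phi'(h)|\psi|^p\leq CA^p\big(\Phi(b)-\Phi(a)\big)\leq C\La^{-1}.$$
This contradicts \eqref{eq.K} once $\La$ exceeds a constant depending only on $h$. Thus \eqref{eq.main} holds. The last assertion of (a) follows from $\pa_XH=\Phi'(h)|X|^2$. \qed

\medskip
{\bf Proof of (b):} A Morse function on $S^n$, $n\geq2$, without critical points of index $1$ or $n-1$ has only one local minimum and one local maximum. So $h$ has a critical point $x_0$ that is not a local extremum. We may assume $h(x_0)=0$. In suitable stereographic coordinates $y\in\mR^n$ centered at $x_0$,
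$$h=Q(y)+O(|y|^3),\qquad Q(y)=\sum b_iy_i^2,$$
where the $b_i$ are non-zero and not all of the same sign. We construct a solution concentrated at $x_0$ by the perturbation method of \cite{ambrosetti.malchiodi}, which Isobe \cite{isobe} adapted to \eqref{eq.sol}.

\smallskip
\emph{Step 1: Reduction.} Let $\cK$ be the compact sphere of Killing spinors $\gamma$ with $D\gamma=\frac n2\gamma$ and $|\gamma|^{p-2}=\frac n2$. Their images $z$ under the conformal maps $y\mapsto\xi+ry$ solve \eqref{eq.sol} for $H=1$. They form a manifold $\cZ$ with parameters $(\xi,r,\gamma)\in\mR^n\times(0,\infty)\times\cK$. By \cite[Proposition~5.1]{isobe}, the kernel of the linearized equation at $z\in\cZ$ is exactly $T_z\cZ$. For a function $G$ on $S^n$, the integral $\int G|z|^p$ is a fixed positive multiple of
$$\Gamma_G(\xi,r)=\int_{\mR^n}G(\xi+ry)\,\frac{dy}{(1+|y|^2)^n}.$$

Fix $q>n$. The map $(\psi,H)\mapsto D\psi-H|\psi|^{p-2}\psi\in L^q$ is smooth on the set of pairs with $H\in L^q$ and $\psi\in W^{1,q}$ without zeros. It is the $L^2$-gradient of
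$$E_H(\psi)=\int\Big(\frac12\la D\psi,\psi\ra-\frac1pH|\psi|^p\Big).$$
Let $z$ range over a compact part of $\cZ$, and let $H$ be close to $1$ in $L^q$. The implicit function theorem gives $\phi(z,H)\in W^{1,q}$, orthogonal to $T_z\cZ$ in $L^2$, such that this gradient at $z+\phi$ lies in $T_z\cZ$. The map $\phi$ is smooth, and $\phi(z,1)=0$. Every critical point of $j_H(z)=E_H(z+\phi(z,H))$ gives a solution $z+\phi$ of \eqref{eq.sol} without zeros.

Since $j$ is smooth in $(z,H)$ and $\cZ$ consists of critical points of $E_1$, we have
$$j_{1+\ep G}=\mathrm{const}-c_n\ep\,\Gamma_G+O(\ep^2),\qquad c_n>0,$$
in $C^2$ on compact sets, uniformly for $G$ bounded in $L^q$.

Suppose that $\Gamma_{G_0}$ has a non-degenerate critical point at $(0,1)$. Let $\ep>0$ be small and let $G$ be close to $G_0$ in $L^q$. Then, for each $\gamma\in\cK$, the function $j_{1+\ep G}(\cdot,\cdot,\gamma)$ has exactly one critical point near $(0,1)$, and it depends smoothly on $\gamma$. Maximizing the critical value over $\cK$ gives a critical point of $j_{1+\ep G}$. So \eqref{eq.sol} has a solution without zeros for $H=1+\ep G$.

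\smallskip
\emph{Step 2: A non-degenerate critical point.} Let $\Theta_+,\Theta_-\geq0$ be smooth, non-decreasing and non-constant, with $\Theta_+'$ compactly supported in $(0,\infty)$ and $\Theta_-'$ compactly supported in $(-\infty,0)$. Put
$$g_\pm(s)=\int_{\mR^n}\Theta_\pm(e^sQ(y))\,\frac{dy}{(1+|y|^2)^n}.$$
These functions are smooth and bounded. As $Q$ takes all real values, we have $g_+'>0>g_-'$. A bounded non-constant function on $\mR$ is not concave. So after rescaling the arguments of $\Theta_\pm$ we may assume $g_\pm''(0)>0$. Choose $\kappa>0$ with $g_+'(0)+\kappa g_-'(0)=0$, and put
$$\Theta=\Theta_++\kappa\Theta_-,\qquad G_0=\Theta\circ Q,\qquad\Gamma=\Gamma_{G_0}.$$
Then $\pa_r\Gamma(0,1)=0$ and $\pa_r^2\Gamma(0,1)>0$. Since $\Gamma$ is even in each $\xi_i$, the point $(0,1)$ is critical and the Hessian there is diagonal. An integration by parts gives
$$\pa_{\xi_i}^2\Gamma(0,1)=4n\,b_i\int_{\mR^n}\frac{\Theta'(Q(y))\,y_i^2}{(1+|y|^2)^{n+1}}\,dy\neq0.$$
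So the critical point is non-degenerate.

\smallskip
\emph{Step 3: Choice of $\Phi$.} Given $\La$, fix a small $\ep>0$ and put
$$\Phi(t)=e^{\La t}\big(1+\ep\,\Theta(t/\delta^2)\big).$$
Then $\Phi>0$ and $\Phi'\geq\La\Phi$. As $\delta\to0$, the functions $H_\delta(y)=\Phi(h(\delta y))$ remain bounded and converge pointwise on $\mR^n$ to $1+\ep G_0$. Hence they converge in $L^q(S^n)$. By Step 1, equation \eqref{eq.sol} with coefficient $H_\delta$ has a solution without zeros for small $\delta$. Since $y\mapsto\delta y$ is conformal, the same is true for $\Phi\circ h$. \qed

\begin{examples}\label{ex}\ \\
1.) For $h=x_{n+1}$ the field $X$ is conformal, and the left hand side of \eqref{eq.main} is zero by Theorem~\ref{thm.aho}. Any $\La>0$ will do in this case.\\
2.) There are functions $h$ as in Theorem~\ref{thm.main}(a) that satisfy the Kazdan-Warner condition. The function $h_0=x_{n+1}+x_1^2/4$ is a Morse function whose only critical points are the poles. For the conformal fields $W=\grad x_{n+1}$ and $R=x_2\pa_1-x_1\pa_2$ we have
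$$\pa_Wh_0\geq\tfrac12(1-x_{n+1}^2),\qquad\pa_Rh_0=\tfrac12x_1x_2.$$
Let $\zeta\geq0$, $\zeta\not\equiv0$, be smooth, even in each of $x_1,\dots,x_n$, and supported in $\{x_1x_2\neq0\}$. Put
$$h_s=h_0+s\,\zeta\sin(kx_{n+1}),\qquad0\leq s\leq k^{-1/2},$$
with $k$ large and fixed. On $\supp\zeta$ we have $\pa_Rh_s=\frac12x_1x_2+O(k^{-1/2})\neq0$, so $h_s$ has no new critical point.

On the other hand, $\pa_Wh_s$ changes sign for $s=k^{-1/2}$. Whenever it changes sign, there is a smooth $\varrho>0$, even in each of $x_1,\dots,x_n$, with $\int(\pa_Wh_s)\varrho=0$. The conformal fields are spanned by $W$ and by fields that are odd under one of these $n$ reflections. So $h_s$ satisfies the Kazdan-Warner condition, and so does $e^{Nh_s}$ for every $N>0$. Nevertheless, for $H=e^{Nh_s}$ with $N\geq\La(h_s)$, equation \eqref{eq.sol} has only the trivial solution.
\end{examples}

These counterexamples are steep. There are also counterexamples near the constants. As in the work of Han and Li \cite{han.li} on the scalar curvature, they arise by perturbing a function that is only just excluded by Theorem~\ref{thm.aho}.

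\begin{proposition}\label{prop}
Let $H_0\in C^\infty(S^n)$, and let $W$ be a conformal vector field with $\pa_WH_0\geq0$. Let $Z$ be a compact subset of an open set $V\subset S^n$, $Z\ne\emptyset$. Assume that $\pa_WH_0>0$ on $V\setminus Z$, and that there is a conformal vector field $Y$ on $V$ with $\pa_YH_0>0$. If $H=H_0$ outside $Z$ and $\delta=\|H-H_0\|_{C^1}$ is small enough, then \eqref{eq.sol} has only the trivial solution.
\end{proposition}

{\bf Proof:} Let $\eta:S^n\to[0,1]$ be smooth, supported in $V$ and equal to $1$ near $Z$. Let $F\subset V\setminus Z$ be a compact neighborhood of the closure of $\{0<\eta<1\}$. For a solution $\psi$ put
$$\alpha=\int\eta^p|\psi|^p,\qquad\beta=\int_F|\psi|^p.$$
The constants below do not depend on $H$ or $\psi$. Theorem~\ref{thm.aho} gives $\beta\leq C\delta\alpha$. Now apply \eqref{eq.id} to $\eta Y$. The tensor $S$ is supported in $\supp d\eta$, so the interior elliptic estimate gives
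$$\alpha\leq C\|\psi\|_{L^p(F)}\|\na\psi\|_{L^{p'}(\supp d\eta)}\leq C(\beta+\beta^{2/p}).$$
For small $\delta$ it follows that $\alpha^{1-2/p}\leq C\delta^{2/p}$. Hence $\alpha$ and $\beta$ are small. By Sobolev's and H\"older's inequalities,
$$\alpha^{1/p}\leq C\|D(\eta\psi)\|_{L^{p'}}\leq C(\alpha+\beta)^{1/n}\alpha^{1/p}+C\beta^{1/p}.$$
Thus $\alpha\leq C\beta\leq C\delta\alpha$, and so $\alpha=0$. By unique continuation $\psi\equiv0$. \qed

\begin{example}\label{ex.const}
In the second of Examples~\ref{ex}, let $s_0<k^{-1/2}$ be the first value of $s$ for which $\pa_Wh_s$ has a zero in $Z=\supp\zeta$. As $\pa_Wh_s$ is affine in $s$, it changes sign for all $s>s_0$. Fix $\ep>0$. Proposition~\ref{prop} applies to $H_0=1+\ep h_{s_0}$, with $V$ a small neighborhood of $Z$ and $Y=\mathrm{sign}(x_1x_2)R$. So for $s$ slightly larger than $s_0$, the function $H=1+\ep h_s$ satisfies the Kazdan-Warner condition, while \eqref{eq.sol} has only the trivial solution. These functions tend to $1$ in $C^\infty$ as $\ep\to0$.
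\end{example}

We now return to immersions. As in \cite{aho}, we allow branch points of even order when $n=2$.

\begin{corollary}{\bf [Obstructions beyond Kazdan-Warner]}
Let $h$ be a Morse function on $S^n$, $n\geq2$, and let $X=\grad h$.

{\rm (a)} Assume that $h$ has two critical points, and let $\La=\La(h)$. If the mean curvature of a conformal immersion $f:S^n\to\mR^{n+1}$ is $H=\Phi\circ h$ with $\Phi$ smooth and non-decreasing, then
$$\int_{S^n}(\pa_XH)\,d\mu_f<\La\int_{S^n}|H|\,|X|^2\,d\mu_f,$$
where $d\mu_f$ is the induced volume element. In particular, for $N\geq\La$ neither $e^{Nh}$ nor $\sinh(Nh)$ is the mean curvature of a conformal immersion.

{\rm (b)} If $n=2$ and $h$ has more than two critical points, then for every $\La$ there is $\Phi>0$ with $\Phi'\geq\La\Phi$ such that $\Phi\circ h$ is the mean curvature of a conformal embedding $S^2\to\mR^3$.

{\rm (c)} Every $C^\infty$-neighborhood of $1$ contains a positive function that satisfies the Kazdan-Warner condition and is not the mean curvature of a conformal immersion.
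\end{corollary}

The geometric content lies mainly in dimension $2$, since for $n\geq3$ the conformality of an immersion is already an overdetermined condition.

\medskip
{\bf Proof:} The restriction of a parallel spinor of $\mR^{n+1}$ gives, after the conformal change to the round metric, a solution of \eqref{eq.sol} with coefficient $\frac n2H$ whose density $|\psi|^p$ is that of $d\mu_f$ \cite{baer,friedrich,aho}. So (a) follows from Theorem~\ref{thm.main}(a), and (c) follows from Example~\ref{ex.const}.

Conversely, a non-trivial solution on $S^2$ defines a conformal immersion with mean curvature $H$ and area density $|\psi|^4$. It is branched, to even order, exactly at the zeros of $\psi$ \cite{friedrich,ammann}. The solution constructed for Theorem~\ref{thm.main}(b) has no zeros. Up to a conformal diffeomorphism, it is uniformly close to an element of $\cZ$ and $H$ is close to $1$ in $L^2$. Hence $\int H^2|\psi|^4$ is close to $4\pi$. An immersed closed surface with $\int H^2\,d\mu_f<8\pi$ is embedded \cite{li.yau}. This proves (b). \qed

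\medskip
Finally, we show that Theorem~\ref{thm.aho} is sharp in the class that contains the example $x_3+C$, $|C|>1$, of \cite{aho}. For the Gauss curvature, results of this type are due to Xu and Yang \cite{xu.yang} and to Chen and Li \cite{chen.li}, under a non-degeneracy assumption. Radial solutions of \eqref{eq.sol} for $H$ close to a constant are studied in \cite{li.tang.zhang}.

\begin{theorem}
Let $H$ be a smooth function on $S^2$ without zeros that depends only on $x_3$. Then $H$ is the mean curvature of a conformal immersion, possibly with branch points of even order, if and only if $H$ is constant or is not monotone in $x_3$.
\end{theorem}

{\bf Proof:} Necessity follows from Theorem~\ref{thm.aho} with $W=\grad x_3$. Constants are realized by round spheres. Replacing $f$ by $-f$, we may assume $H>0$. Write $x_3=\tanh t$, so that the round metric is $(dt^2+d\theta^2)/\cosh^2t$. Regard $H$ as a function of $t$, and choose $t_1<t_2$ with $H'(t_1)H'(t_2)<0$.

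On the cylinder, spinors are $\mathbb C^2$-valued functions, antiperiodic in $\theta$, and
$$D(\psi_1,\psi_2)=(\pa_t\psi_2+i\pa_\theta\psi_2,\,-\pa_t\psi_1+i\pa_\theta\psi_1).$$
Let $k$ be odd and $\tau\in[t_1,t_2]$. For $u:\mR\to\mR^2$, the spinor $\psi=\sqrt k\,e^{-ik\theta/2}u(k(t-\tau))$ solves \eqref{eq.sol} if and only if
\begin{equation}\label{eq.ode}
 u'=\tfrac12(u_1,-u_2)+H(\tau+s/k)\,|u|^2(-u_2,u_1),
\end{equation}
where $s$ is the variable of $u$. With the coefficient frozen at $H(\tau)$, this system has the solution
$$u_\tau(s)=\frac{(e^{-s/2},e^{s/2})}{\sqrt{2H(\tau)}\,\cosh s}.$$

Consider the frozen system on either half-line $\pm s\geq0$, with the boundary condition $u_1(0)=u_2(0)$. Its linearization at $u_\tau$ is an isomorphism $W^{1,2}\to L^2\times\mR$. Indeed, the origin is a saddle, so the linearized differential operator is surjective with kernel spanned by $u_\tau'$, and $u_\tau'(0)$ is transverse to the diagonal. As $k\to\infty$, the error of $u_\tau$ in \eqref{eq.ode} tends to $0$ in $L^2$ and the linearizations converge in norm, uniformly in $\tau$. For large $k$, the contraction principle therefore gives solutions $u^\pm\in W^{1,2}$ of \eqref{eq.ode} on the two half-lines, with $u^\pm(0)$ on the diagonal. They depend continuously on $\tau$ and tend to $u_\tau$ as $k\to\infty$, uniformly in $\tau$.

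Along \eqref{eq.ode}, the quantity $\mathcal E=\frac12u_1u_2-\frac14H|u|^4$ has derivative $-\frac1{4k}H'|u|^4$. Let $\mathcal E^\pm$ be its value at $s=0$ for $u^\pm$, and let $u=u^\pm$ for $\pm s>0$. Then
$$k(\mathcal E^--\mathcal E^+)=-\frac14\int_\mR H'(\tau+s/k)\,|u|^4\,ds\longrightarrow-\frac{H'(\tau)}{2H(\tau)^2}\qquad(k\to\infty).$$
So for large odd $k$ there is $\tau\in(t_1,t_2)$ with $\mathcal E^-=\mathcal E^+$. On the diagonal near $u_\tau(0)$, the function $\mathcal E$ is strictly monotone. Hence $u^-(0)=u^+(0)$, and $u$ solves \eqref{eq.ode} on $\mR$.

Since $u$ tends to the saddle at both ends, $|u|\leq Ce^{-|s|/3}$. The corresponding spinor on the sphere has length $(\cosh t)^{1/2}|\psi|$, which is bounded for $k\geq3$. It therefore extends across the poles as a weak solution of \eqref{eq.sol}, which is smooth by elliptic regularity. It defines the required immersion, branched only at the poles. \qed

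\medskip
These results do not describe all mean curvature functions of conformal immersions. In particular, the function $\Phi$ in Theorem~\ref{thm.main}(b) is chosen for the purpose. We do not know whether \eqref{eq.sol} has a non-trivial solution for every positive Morse function $H$ with more than two critical points.

\end{document}
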